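\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Quasi-linear Hamiltonian KdV type equations]{Low regularity well-posedness of periodic quasi-linear Hamiltonian KdV type equations of any odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\p_tu=\p_x\nabla H(u)$ on the circle, where $H(u)=\int F(x,u,\dots,\p_x^mu)\,dx$ and $F$ is smooth with positive second derivative in its last argument. This is a quasi-linear dispersive equation of order $2m+1$. For every $m\ge1$ we prove unconditional local well-posedness in $H^s(\T)$ for $s>2m+\frac12$. For third order equations this lowers the known threshold from $\frac92$ to $\frac52$. We also show that the flow is Lipschitz in $H^{-1/2}$ on bounded sets of $H^s$, and that this can fail for every $s<2m+\frac12$. The main new ingredient is a trilinear estimate for waves with rough, solution-dependent dispersion. It follows from an iterated normal form together with refined linear and bilinear Strichartz estimates.
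\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$ and $\T=\R/2\pi\mathbb Z$. We study real-valued solutions of
\begin{align}
\p_tu&=\p_x\nabla H(u),\qquad H(u)=\int_\T F(x,u,\p_xu,\dots,\p_x^mu)\,dx,\label{eq}\\
u(0)&=u_0.\label{data}
\end{align}
Writing $F=F(x,\zeta_0,\dots,\zeta_m)$ and denoting derivatives in $\zeta_j$ by subscripts, we have $\nabla H(u)=\sum_j(-\p_x)^jF_j$. We make one assumption.

\begin{hyp}\label{hyp}
$F\in C^\infty(\T\times\R^{m+1};\R)$ and $F_{mm}>0$.
\end{hyp}

The leading term of \eqref{eq} is $(-1)^mF_{mm}\p_x^{2m+1}u$, and its coefficient depends on $u,\dots,\p_x^mu$. The class contains the quasi-linear KdV equation with $F=\frac12\kappa(u)u_x^2+W(u)$ \cite{Mie} and the quasi-linear perturbations of KdV studied in KAM theory \cite{BBM}. It also contains the KdV hierarchy.

Much is known when the leading coefficient is constant. The periodic generalized KdV equations with power nonlinearities are well-posed in $H^s$ for $s\ge\frac12$ \cite{Bou,CKSTT}. Molinet and Tanaka \cite{MT1,MT2} obtained unconditional well-posedness for $s>\frac12$ and entire nonlinearities. For semilinear equations of higher order see \cite{KP,Tsu,KaTs}.

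The quasi-linear theory rests on energy estimates at high regularity; see \cite{CKS,AAW} on the line and \cite{Roy} on the circle. For \eqref{eq} with $m=1$, Mietka \cite{Mie} treated $F=\frac12\kappa(u)u_x^2+W(u)$ for $s\ge4$. Iandoli \cite{Ian} treated polynomial densities $F(x,u,u_x)$ for $s>\frac92$, and noted that $s>\frac72$ suffices in Mietka's case. He left open whether the regularity can be lowered. For $m\ge2$, the periodic results that we know of have a constant leading coefficient. On the line, Ifrim and Tataru \cite{IT} have gone far below the energy method for quasi-linear Schr\"odinger flows.

The energy method for \eqref{eq} needs $\p_tF_{mm}$ to be bounded, which means $s>3m+\frac32$. We gain $m+1$ derivatives over this condition. In our range $\p_tF_{mm}$ may lie only in $H^{-m-1/2+}$.

The proof has three ingredients.
\begin{itemize}
\item We use two energies whose derivatives contain no quadratic term with a loss. One is built from time derivatives of $u$, as in \cite{PTV}. The other is the $H^{-1/2}$ norm of a difference, for which only interactions of two positive frequencies survive.
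\item We prove $L^4$ and bilinear $L^2$ estimates without loss. The $L^4$ estimate uses time intervals whose length depends on the frequency \cite{BGT,KT}, after a change of variable that flattens the leading coefficient, as in \cite{ABZ,BBM}. The bilinear estimate has the form of the refined estimates of \cite{MT2} (see also \cite{Han}), with the high frequency measured in $L^2_t$ and the low frequency in $L^\infty_t$. We derive it from Kato's smoothing identity \cite{K83}.
\item The cubic terms are non-resonant, as in \cite{BIT,MV}. Here one integration by parts in time is not enough, because the dispersion depends on $x$. We iterate it until the regularity of the coefficients is exhausted. The resulting trilinear estimate, Proposition \ref{tri}, is the main new tool.
\end{itemize}

\begin{defn}
Let $s>m+\frac12$. A \emph{solution} is a function $u\in L^\infty(0,T;H^s)$ that satisfies \eqref{eq} in the sense of distributions. Then $\p_tu\in L^\infty(0,T;H^{s-2m-1})$, so \eqref{data} makes sense.
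\end{defn}

\begin{defn}
Following Kato \cite{K95}, we call \eqref{eq}--\eqref{data} \emph{unconditionally locally well-posed} in $H^s$ if for each $R$ there is $T>0$ with the following properties. Each $u_0$ with $\|u_0\|_{H^s}\le R$ has a solution in $C([0,T];H^s)$. This solution is unique in $L^\infty(0,T;H^s)$. The map $u_0\mapsto u$ is continuous from the ball into $C([0,T];H^s)$.
\end{defn}

\begin{thm}[Unconditional well-posedness]\label{main}
Let $m\ge1$, assume Hypothesis \ref{hyp}, and let $s>2m+\frac12$. Then \eqref{eq}--\eqref{data} is unconditionally locally well-posed in $H^s(\T)$. Moreover, for data in the ball of radius $R$ of $H^s$,
\begin{equation}\label{lip}
\|u-v\|_{L^\infty_TH^{-1/2}}\le C(R)\|u_0-v_0\|_{H^{-1/2}}.
\end{equation}
\end{thm}

The threshold is optimal for \eqref{lip}, even if the weak norm is changed.

\begin{thm}[Optimality of the Lipschitz bound]\label{sharp}
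Let $F=\frac12\zeta_m^2+\frac14\zeta_m^4$, $s<2m+\frac12$, $r\in\R$ and $T>0$. The ratio $\|u(T)-v(T)\|_{H^r}/\|u(0)-v(0)\|_{H^r}$ is unbounded over pairs of distinct smooth global solutions in the unit ball of $L^\infty(\R;H^s)$.
\end{thm}

We do not treat the endpoint $s=2m+\frac12$. We also do not claim that existence or uniqueness fails below it.

\begin{rem}\label{remloc}
The reflection $x\mapsto-x$ gives the same results for negative times and for $F_{mm}<0$. For a local result near a given $u_0$, it is enough that $F_{mm}>0$ along $(x,u_0,\dots,\p_x^mu_0)$. Indeed, take a thin tube around a smooth approximation $\zeta^0(x)$ of this curve, and a cutoff $\theta$ equal to $1$ on the tube and supported where $F_{mm}>0$. Replace $F_{mm}$ by $\theta F_{mm}+1-\theta$, keeping $F$ and $F_m$ unchanged on $\{\zeta_m=\zeta_m^0(x)\}$. The new density satisfies Hypothesis \ref{hyp} and equals $F$ on the tube.
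\end{rem}

Writing $p=p_*+\p_x^mu$ and taking $F_m=(-1)^m\varphi(p_*+\zeta_m)$, we obtain the following.

\begin{cor}
Let $\varphi$ be smooth with $\varphi'\ne0$, and let $s>m+\frac12$. The equation $\p_tp=\p_x^{2m+1}\varphi(p)$ is unconditionally locally well-posed in $H^s(\T)$ for data with any prescribed mean $p_*$.
\end{cor}

By Remark \ref{remloc}, this applies near positive data to the Harry Dym equation $\p_tp=\p_x^3(p^{-1/2})$, for $s>\frac32$.

Section 2 fixes the notation and the basic estimates. Section 3 contains the Strichartz estimates. Section 4 proves the trilinear estimate and the a priori bound, and Section 5 the bound for differences. The two theorems are proved in Section 6. Smooth solutions are constructed in the Appendix.

\section{Notation, Function Spaces and Basic Estimates}

\subsection{Notation}
Fix $0<\e\le\frac14$ and put
\[
n=2m+1,\quad \sigma=m+\tfrac12+\e,\quad s_0=m+\sigma,\quad s_k=m+kn\ \ (k\ge1).
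\]
We write $\p=\p_x$, $D=-i\p$ and $(f,g)=\int_\T fg\,dx$, and we denote the mean of $f$ by $\av f$. Note that $(-1)^m\p^n=iD^n$. Always $T\le1$, and $L^q$ means $L^q([0,T]\times\T)$. Implicit constants may depend on $F$, on the exponents, and on a bound $R$ for the $L^\infty_TH^{s_0}$ norms of the solutions. They do not depend on $T$ or on the frequencies.

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\le\lambda}=\chi(D/\lambda)$ and $P_{>\lambda}=1-P_{\le\lambda}$. For dyadic $K\ge2$ put $P_K=P_{\le K}-P_{\le K/2}$, and let $P_1=P_{\le1}$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$.

A multiplier $M=\phi(D/K)$ is \emph{adapted to $K$} if $\phi\in C_c^\infty(\R\setminus\{0\})$; for $K=1$ we allow $\phi\in C_c^\infty(\R)$. Estimates involving $M$ may depend on the support of $\phi$, and they depend linearly on some $C^N$ norm of $\phi$. We write $\widetilde P_K$ for an adapted multiplier equal to $1$ on a large enough annulus $|\xi|\sim K$.

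We put $U=(\cos x,\sin x,u,\p u,\dots,\p^mu)$ and regard $F$ and its derivatives as functions of $U$. The linearization of $\nabla H$ is the symmetric operator
\[
L=\sum_{j,l=0}^m(-\p)^jF_{jl}(U)\p^l .
\]
If $u,v$ are solutions, their difference $w=u-v$ satisfies
\begin{equation}\label{eqw}
\p_tw=\p\bar Lw,\qquad \bar L=\sum_{j,l}(-\p)^j\bar F_{jl}\p^l ,
\end{equation}
where $\bar F_{jl}$ is the average of $F_{jl}$ over the segment from $v$ to $u$. It is a smooth function of the two vectors $U$ attached to $u$ and $v$. By compactness, $F_{mm}(U)\gtrsim1$ and $\bar F_{mm}\gtrsim1$.

\subsection{Function Spaces}
For $r\in\R$ we set
\[
\|f\|_{X^r}=\|f\|_{L^\infty_TH^r}+\sup_KK^r\|P_Kf\|_{L^4},\qquad
\|b\|_{\CC}=\|b\|_{X^\sigma}+\|\p_tb\|_{X^{\sigma-n}} .
\]
The space $\CC$ will contain all coefficients. Since $\sigma>\frac32$, we have $\|b\|_{L^\infty}+\|\p b\|_{L^\infty}\lesssim\|b\|_\CC$. Bernstein's inequality gives $L^\infty_TH^{r+1/4}\subset X^r$, and shows that $\lambda^{-1}\p P_{\le\lambda}$ is bounded on $\CC$ uniformly in $\lambda$.

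\subsection{Basic Estimates}
For $G$ smooth and $r>0$ we use Moser's estimate
\[
\|G(U)\|_{X^r}\le C(\|U\|_{L^\infty})(1+\|U\|_{X^r})
\]
and its analogue in $H^r$. See \cite[Section 2.8]{BCD}; the proof is unchanged when $L^4_x$ is replaced by $L^4_{t,x}$.

\begin{lem}\label{alg}
We have $X^\sigma\cdot X^r\subset X^r$ for $-\sigma<r\le\sigma$. The space $\CC$ is an algebra, stable under smooth functions. If $u\in X^{s_0}$ is a solution, then $U\in\CC$.
\end{lem}

\begin{proof}
The $H^r$ bound for a product $bf$ is classical. For the $L^4$ bound use Bony's decomposition. The terms where $b$ has low frequency are controlled by $\|b\|_{L^\infty}$. Those where $f$ has low frequency are estimated in $L^4\times L^\infty$ if $r>\frac12$, and in $L^\infty\times L^4$ otherwise. The high-high terms at output frequency $K$ are bounded by
\[
K^{1/2}\sum_{I\gtrsim K}\|P_Ib\|_{L^\infty_TL^2}\|\widetilde P_If\|_{L^4}\lesssim K^{1/2-\sigma-r}\|b\|_{X^\sigma}\|f\|_{X^r}.
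\]
Since $\sigma-n>-\sigma$, the Leibniz and chain rules in time follow by mollification, and they give the second assertion. Finally $F_j(U)\in X^\sigma$, so $\p^m\p_tu\in X^{\sigma-n}$.
\end{proof}

In the next two lemmas $M$ is adapted to $K$, the constant $c>0$ is small in terms of its support, and $b^\flat=P_{\le cK}b$.

\begin{lem}\label{para}
Let $\|U\|_{X^\sigma}\lesssim1$ and $r\ge\sigma$. Then
\begin{equation}\label{para1}
\big\|M\big[G(U)-G'(U)^\flat\cdot U\big]\big\|_{L^2}\lesssim K^{-\sigma-r}(1+\|U\|_{X^r}).
\end{equation}
If $\|U\|_{L^\infty_TH^{\varkappa+1/2}}\lesssim1$ with $\varkappa>0$ not an integer, the $L^\infty_TL^2$ norm of the same expression is $\lesssim K^{-\varkappa-r}(1+\|U\|_{L^\infty_TH^r})$.
\end{lem}

\begin{proof}
Let $V=U-U^\flat$, and write $G(U)=G(U^\flat)+G'(U^\flat)V+O(|V|^2)$. Both $V$ and $G'(U^\flat)-G'(U)^\flat$ are $O(K^{-\sigma})$ in $L^4$. Also $\|V\|_{L^4}\lesssim K^{-r}\|U\|_{X^r}$ and $M[G'(U)^\flat U^\flat]=0$. So it remains to bound $MG(U^\flat)$.

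The function $\p^{m+1}G(U^\flat)$ is a sum of terms $\widetilde G(U^\flat)\Pi$, where $\Pi$ is a product of derivatives of $U^\flat$ of total order $m+1$. The Gagliardo--Nirenberg inequality gives $\|\Pi\|_{L^4}\lesssim K^{m+1-\sigma}$. The spectrum of $\Pi$ lies in $|\xi|\le2(m+1)cK$, so only the frequencies $\gtrsim K$ of $\widetilde G(U^\flat)$ contribute. These are $O(K^{-r}(1+\|U\|_{X^r}))$ in $L^4$, and \eqref{para1} follows.

The second assertion is Bony's paralinearization theorem. It has the same proof, with $L^\infty\times L^\infty_TL^2$ in place of $L^4\times L^4$ and with more than $\varkappa$ derivatives in the last step.
\end{proof}

\begin{lem}\label{taylor}
There are adapted multipliers $M_0=M,M_1,\dots,M_m$ such that
\[
\Big\|M(b^\flat f)-\sum_{l=0}^mK^{-l}(\p^lb^\flat)M_lf\Big\|_{L^2}\lesssim K^{-\sigma}\|b\|_{X^\sigma}\|\widetilde P_Kf\|_{L^4}.
\]
\end{lem}

\begin{proof}
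Replace $f$ by $\widetilde P_Kf$ and write $M$ as a convolution. Expand $b^\flat(x-z)$ to order $m$ in $z$, and use $\|\p^{m+1}b^\flat\|_{L^4}\lesssim K^{m+1-\sigma}\|b\|_{X^\sigma}$.
\end{proof}

\section{Refined Linear and Bilinear Strichartz Estimates}

We first state the two results of this section.

\begin{prop}[Linear estimates]\label{stri}
Let $u,v$ be solutions with $L^\infty_TH^{s_0}$ norms at most $R$. Then
\begin{equation}\label{stri1}
\|u\|_{X^{s_0}}\lesssim1,\qquad \|u-v\|_{X^{-1/2}}\lesssim\|u-v\|_{L^\infty_TH^{-1/2}} .
\end{equation}
If $u$ is smooth and $k\ge1$, then
\begin{equation}\label{stri2}
\|u\|_{X^{s_k}}\lesssim1+\|u\|_{L^\infty_TH^{s_k}} .
\end{equation}
When $m=1$ and $k\ge2$, the constant in \eqref{stri2} also depends on $\|u\|_{L^\infty_TH^{7/2+\e}}$.
\end{prop}

The bilinear estimate uses only a rough form of the equation, which we isolate.

\begin{defn}\label{wave}
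Let $a\gtrsim1$ be real and bounded in $\CC$. A function $g$ is a \emph{wave at frequency $K$}, with leading coefficient $a$ and size $[g]$, if for every $M$ adapted to $K$
\begin{gather}
\|Mg\|_{L^\infty_TL^2}+\|Mg\|_{L^4}+K^{-n}\|\p_tMg\|_{L^\infty_TL^2}\lesssim[g],\label{W1}\\
\p_tMg=iaD^nMg+K^{2m}\sum_\iota(b_\iota+\p b_\iota')M_\iota g+\RR,\qquad \|\RR\|_{L^2}\lesssim K^{m+1/2}[g].\label{W2}
\end{gather}
Here the sum has boundedly many terms, the $M_\iota$ are adapted to $K$, and $b_\iota,b'_\iota$ are bounded in $\CC$.

Given $0<\delta\le\frac14$, we denote by $[g]_2$ and $[g]_4$ any numbers such that, for all adapted $M$,
\[
\|Mg\|_{L^2}\lesssim[g]_2,\qquad K^{-\delta}[g]\le[g]_2,\qquad \|Mg\|_{L^4}\lesssim[g]_4 .
\]
One may always take $[g]_2=[g]_4=[g]$.
\end{defn}

\begin{prop}[Bilinear estimate]\label{bil}
Let $g$ be a wave at frequency $K$ and let $M$ be adapted to $K$. Let $b$ have spectrum in $|\xi|\lesssim I$, where $I\ge1$, and put $\|b\|_I=\|b\|_{L^\infty_TL^2}+\|b\|_{L^4}+I^{-n}\|\p_tb\|_{L^\infty_TL^2}$. Then
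\[
\|b\,Mg\|_{L^2}\lesssim I^{2\delta}\|b\|_I\,[g]_2 .
\]
\end{prop}

The point of using $[g]_2$ is that it can be summed in $\ell^2$ over $K$. We start with the case of constant coefficients; for $m=1$ compare \cite{MT2}.

\begin{lem}\label{flat}
Let $\kappa(t)\sim1$. If $G$ has spectrum in $|\xi|\sim K$ and $\p_tG=i\kappa D^nG+Z$, then
\[
\|G\|_{L^4}\lesssim\|G\|_{L^\infty_TL^2}+K^{1-2m}\|Z\|_{L^\infty_TL^2}.
\]
\end{lem}

\begin{proof}
After a change of time we may take $\kappa=1$. By symmetry we may assume that the frequencies are positive. Put $\tau=K^{1-2m}$. For $\xi_1,\xi-\xi_1\sim K$, the function $\xi_1\mapsto\xi_1^n+(\xi-\xi_1)^n$ has second derivative $\gtrsim\tau^{-1}$. It therefore maps only $O(1)$ integers into any interval of length $\tau^{-1}$.

Majorize the indicator of an interval of length $\tau$ by a function with Fourier support in $[-\tau^{-1},\tau^{-1}]$, and apply Plancherel's theorem to $(e^{itD^n}\varphi)^2$. On such an interval this gives $\iint|e^{itD^n}\varphi|^4\lesssim\tau\|\varphi\|_{L^2}^4$. Now use Duhamel's formula on each of $O(\tau^{-1})$ intervals and add the fourth powers.
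\end{proof}

For a time-dependent diffeomorphism $y$ of $\T$ we let $\TT f=(f/y_x)\circ y^{-1}$. Thus $(\TT f,\psi)=(f,\psi\circ y)$.

\begin{proof}[Proof of Proposition \ref{stri}]
\textbf{Case 1: $m\ge2$, or $m=1$ and the solutions are bounded in $H^{7/2+\e}$.}
Put $\varkappa=\max(m,2)+\e$, so that $U$ is bounded in $H^{\varkappa+1/2}$. Let $K$ be large. We treat together
\[
g=u,\quad S=K^{-r}(1+\|u\|_{L^\infty_TH^r})\qquad\text{and}\qquad g=w,\quad S=K^{1/2}\|w\|_{L^\infty_TH^{-1/2}},
\]
where $r\ge m+\varkappa+\frac12$. We must show that $\|P_Kg\|_{L^4}\lesssim S$. In this case $O(\cdot)$ refers to $L^\infty_TL^2$.

Choose $\gamma>0$ with $(1-\gamma)\varkappa\ge2$, and put $K_0=K^{1-\gamma}$. Let $L_0$ be the operator $L$ (for $g=u$) or $\bar L$ (for $g=w$), with $P_{\le K_0}$ applied to the coefficients $F_{jl}$ or $\bar F_{jl}$. For adapted $M$ we claim that
\begin{equation}\label{trunc}
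\p_tMg=M\p L_0g+O(K^{2m-1}S).
\end{equation}
The coefficient frequencies between $K_0$ and $cK$ contribute $K^nK_0^{-\varkappa}S\le K^{2m-1}S$. For $g=u$, the rest is $O(K^{n-\varkappa}S)$ by Lemma \ref{para}. For $g=w$, we estimate the coefficient frequencies $I\gtrsim K$ in $L^1_x$ and use Bernstein's inequality. They contribute $K^{m+3/2}\sum_{I\gtrsim K}I^{m-\varkappa}\|w\|_{H^{-1/2}}\lesssim K^{n-\varkappa}S$. This proves \eqref{trunc}.

Let $a_0$ be the truncation of $F_{mm}$ or $\bar F_{mm}$, and define
\[
\rho=a_0^{-1/n},\qquad y=\av\rho^{-1}\int_0^x\rho,\qquad \kappa=\av\rho^{-n}.
\]
Then $a_0y_x^n=\kappa$. The derivatives of order $l$ of $\rho$ and of the truncated coefficients are bounded by $CK_0^{(l-2)_+}$.

Before truncation, the time derivative of the leading coefficient is bounded in $H^{\varkappa+1/2-n}$. Hence $\p_ta_0=\av{\p_ta_0}+\p\Phi$, where $|\av{\p_ta_0}|+\|\Phi\|_{L^\infty}\lesssim K^{2m-2}$. One integration by parts in $\int_0^x\p_t\rho$ gives $\|y_t\|_{L^\infty}\lesssim K^{2m-2}$.

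We have $\TT\p_xL_0\TT^{-1}=\p_y\widetilde L$, where $\widetilde Lf=(L_0\TT^{-1}f)\circ y^{-1}$. The operator $\widetilde L$ is real and symmetric, and its leading coefficient $(-1)^m\kappa$ is constant in $y$. It therefore has no term of order $2m-1$:
\[
\widetilde L=(-1)^m\kappa\p_y^{2m}+\sum_{j\le2m-2}e_j\p_y^j,\qquad \|e_j\|_{L^\infty}\lesssim K^{2m-2-j}.
\]
The bound holds because each term of $e_j$ carries at most $2m-j$ derivatives in total. Moreover $\p_t\TT f=\TT\p_tf-\p_y\TT(y_tf)$.

Since $\|\p^ly_x\|_{L^\infty}\lesssim K_0^l$, we can integrate by parts repeatedly in $\int e^{i\xi x-i\eta y(x)}dx$. This gives, for every $N$,
\begin{equation}\label{nsp}
\|P_{K_1}\TT^{\pm1}P_{K_2}\|_{L^2\to L^2}\lesssim_N\max(K_1,K_2)^{-N}
\end{equation}
whenever $\max(K_1,K_2)\gtrsim K$ and $K_1/K_2$ is large or small enough.

Let $P'$ be adapted and equal to $1$ on a large annulus, let $\widetilde P_K$ equal $1$ on a much larger one, and put $G=P'\TT\widetilde P_Kg$. The function $[\widetilde P_K,\p L_0]g$ is $O(K^nS)$, and its spectrum lies near the edges of the larger annulus. By \eqref{nsp}, its image under $P'\TT$ is $O(S)$. Collecting these facts, we find
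\[
\p_tG=i\kappa D^nG+O(K^{2m-1}S).
\]
Lemma \ref{flat} gives $\|G\|_{L^4}\lesssim S$. By \eqref{nsp}, $P_Kg=P_K\TT^{-1}G+O(K^{-1}S)$. Since $\TT^{-1}$ is bounded on $L^4$, the claim follows.

\smallskip
\textbf{Case 2: $m=1$.}
It remains to prove \eqref{stri1}, and \eqref{stri2} for $k=1$. Here we do not truncate. Write $\bar L=-\p\bar a\p+\bar c$, where $\bar a=\bar F_{11}$ and $\bar c=\bar F_{00}-\p\bar F_{01}$ is bounded in $H^{1/2+\e}$. Let $\rho=\bar a^{-1/3}$ and $\kappa=\av\rho^{-3}$, and define $y$ by $y_x=\rho/\av\rho$ and $\av{y-x}=0$. Since $\bar ay_x^3=\kappa$, every smooth $\psi$ satisfies
\[
(\p_t-\bar L\p)(\psi\circ y)=\kappa\psi'''(y)+V\psi'(y),\qquad V=y_t+\p(\bar ay_{xx})-\bar cy_x .
\]
Both $w$ and $\psi\circ y$ lie in $L^\infty_TH^{5/2+\e}\cap W^{1,\infty}_TH^{-1/2+\e}$. We may therefore differentiate their pairing in time, and we obtain
\begin{equation}\label{airy}
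(\p_t+\kappa\p_y^3)\TT w=-\p_y\TT(Vw).
\end{equation}

The roughest terms of $V$ cancel, as we now show. Write $\equiv$ for equality modulo terms bounded in $L^\infty_TH^{-1/2+\e}$. Recall that $H^{1/2+\e}$ is an algebra and multiplies $H^{-1/2+\e}$ into itself.

For $z\in\{u,v\}$ let $a_z$ be $F_{11}$ evaluated at $z$. The equation gives $\p_tz\equiv0$ and $\p_tz_x\equiv-\p^2(a_zz_{xx})$. The function $\rho$ depends smoothly on $(x,u,u_x,v,v_x)$; let $\rho^z$ be its partial derivative in $z_x$. Then
\[
\p_t\rho\equiv-\p^2\sum_z\rho^za_zz_{xx},\qquad \p^2(\bar a\rho_x)\equiv\p^2\sum_z\rho^z\bar az_{xx}.
\]
In particular $\p_t\av\rho$ is bounded, and $\av\rho V_x\equiv\p^2\sum_z\rho^z(\bar a-a_z)z_{xx}$. The mean of $V$ is bounded, and $\bar a-a_z$ vanishes when $w=w_x=0$. Hence
\begin{equation}\label{V}
V=V_0+\sum_z(G_zw+G_z'w_x)z_{xxx},
\end{equation}
with $V_0$ bounded in $H^{1/2+\e}$ and $G_z,G'_z$ bounded in $H^{3/2+\e}$. By interpolation,
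\[
\|w^2\|_{H^{3/2+\e/2}}\lesssim\|w\|_{H^{1/2+\e/2}}\|w\|_{H^{3/2+\e/2}}\lesssim\|w\|_{H^{-1/2}}\|w\|_{H^{5/2+\e}} .
\]
Since $z_{xxx}$ is bounded in $H^{-1/2+\e}$, we get $\|Vw\|_{H^r}\lesssim\|w\|_{H^r}$ for $-\frac12\le r\le-\frac12+\e$.

The map $y$ is bounded in $C^{2+\e}$. So $\TT^{\pm1}$ is bounded on $H^r$ and on $W^{r,4}$ for $-1\le r\le1+\e/2$, by duality when $r<0$. By real interpolation it is bounded on $X^r$ for $-1<r\le1$. Applying Lemma \ref{flat} to \eqref{airy}, we obtain for such $r$
\begin{equation}\label{wX}
\|w\|_{X^r}\lesssim\|w\|_{L^\infty_TH^r}+\|Vw\|_{L^\infty_TH^r}.
\end{equation}
With $r=-\frac12$ this is the second estimate in \eqref{stri1}.

Next take $v=u(\cdot+h)$ and $r=-\frac12+\e$, divide by $h$, and let $h\to0$. This gives $\|\p_tu\|_{X^{-1/2+\e}}\lesssim1$. The function $q=F_1(U)$ satisfies $q_{xx}=\p F_0(U)-\p_tu$, so it is bounded in $X^{3/2+\e}$. Since $F_{11}>0$, the derivative $u_x$ is a smooth function of $(x,u,q)$. Moser's estimate gives $\|u\|_{X^{5/2+\e}}\lesssim1$.

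Finally let $u$ be smooth. Then $w=\p_tu$ solves \eqref{eqw} with $\bar L=L$, and \eqref{V} reduces to $V=V_0$. Since $u_{xx}$ is bounded, all the terms discarded in $V_x$ are $O(1+\|u\|_{H^3})$ in $L^2_x$. Hence
\[
\|V\p_tu\|_{H^1}\lesssim1+\|u\|_{H^4}+(1+\|u\|_{H^3})(1+\|u\|_{H^{7/2+\e}})\lesssim1+\|u\|_{H^4},
\]
where we interpolated between $H^{5/2+\e}$ and $H^4$. By \eqref{wX}, $\|\p_tu\|_{X^1}\lesssim1+\|u\|_{L^\infty_TH^4}$. Passing through $q$ as before gives \eqref{stri2} with $s_1=4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
Normalize $\|b\|_I=1$. If $I\gtrsim K^{1/2}$, H\"older's inequality gives the bound $[g]\le K^\delta[g]_2\lesssim I^{2\delta}[g]_2$. So let $I\le K^{1/2}$ with $K$ large.

Put $h=K^m\p^{-m}Mg$ and $a_1=P_{\le K}a$. By \eqref{W2} and $\|a-a_1\|_{L^\infty}\lesssim K^{-m}$,
\[
\p_th=(-1)^ma_1\p^nh+Z,\qquad \|Z\|_{L^2}\lesssim K^{2m}[g]_2 .
\]
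Let $\psi=\p^{-1}(|b|^2-\av{|b|^2})$ and $\omega=\psi a_1$. Integration by parts gives, with constants $c_j$,
\begin{align*}
\frac d{dt}\int\psi|h|^2={}&-n\int\omega_x|\p^mh|^2+\sum_{j=1}^mc_j\int\p^{2j+1}\omega\,|\p^{m-j}h|^2\\
&+\int\psi_t|h|^2+2\operatorname{Re}\int\psi Z\bar h .
\end{align*}
We have $\|\p^j\psi\|_{L^\infty}\lesssim I^j$ and $\|\psi_t\|_{L^\infty}\lesssim I^n\le K^{2m}$. Also $\|\p^ja_1\|_{L^\infty}\lesssim K^{(j-1)_+}$. Thus $\omega_x=a_1|b|^2+O(1)$, and $\|\p^{2j+1}\omega\|_{L^\infty}\lesssim K^{2j}$ for $j\ge1$. Integrating in time and using $a_1\gtrsim1$, we get
\[
K^{2m}\|bMg\|_{L^2}^2\lesssim[g]^2+K^{2m}[g]_2^2\lesssim K^{2m}[g]_2^2 .\qedhere
\]
\end{proof}

\section{A Priori Estimate}

\subsection{Preliminary Technical Estimates}

\begin{lem}\label{arewaves}
Let $u,v$ be solutions with $L^\infty_TH^{s_0}$ norms at most $R$, and let $r\ge s_0$. At every frequency $K$:
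\begin{enumerate}
\item $u$ is a wave with leading coefficient $F_{mm}(U)$ and size $K^{-r}(1+\|u\|_{X^r})$;
\item $w=u-v$ is a wave with leading coefficient $\bar F_{mm}$ and size $K^{1/2}\|w\|_{X^{-1/2}}$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficients are bounded in $\CC$ by \eqref{stri1} and Lemma \ref{alg}. Estimate \eqref{W1} follows from the equations and from the Moser and product estimates. Let $g=u$ and $b_{jl}=F_{jl}(U)$, or $g=w$ and $b_{jl}=\bar F_{jl}$. Then, in $L^2$,
\[
\p_tMg=\sum_{j,l}(-1)^jM\p^{j+1}(b_{jl}^\flat\p^lg)+O(K^{m+1/2}[g]).
\]
For $u$ this is \eqref{para1}, applied with exponent $r-m$. For $w$, the coefficient frequencies $I\gtrsim K$ contribute $K^{m+1}\sum_{I\gtrsim K}I^{-\sigma}I^{m+1/2}\|w\|_{X^{-1/2}}$, which is admissible.

Now apply Lemma \ref{taylor}. Its remainders are $O(K^{n-\sigma}[g])$, and $n-\sigma<m+\frac12$. The term with $j=l=m$ and no derivative on the coefficient is $ib_{mm}^\flat D^nMg$. Replacing $b^\flat_{mm}$ by $b_{mm}$ costs another $O(K^{n-\sigma}[g])$. All other terms have the form required in \eqref{W2}, because $K^{-1}\p P_{\le cK}$ is bounded on $\CC$.
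\end{proof}

The next estimate gains almost $m+\frac12$ derivatives at the lowest frequency. It allows the three leading coefficients to differ.

\begin{prop}[Trilinear estimate]\label{tri}
Let $0<\eta\le1$ and $\delta=\eta/8$. Let $f$ be a wave at frequency $J$, and let $g,h$ be waves at frequency $K\ge J$. Suppose that their leading coefficients are within distance $\mu$ in $L^4$ of a real function $a\gtrsim1$ that is bounded in $\CC$. For $t\le T$ and $M_1,M_2,M_3$ adapted to $J,K,K$, put
\[
\Lambda(A)=\int_0^t\!\!\int_\T A\,M_1f\,M_2g\,M_3h\,dx\,dt' .
\]
If $\|A\|_\CC\lesssim1$, then
\begin{equation}\label{trieq}
|\Lambda(A)|\lesssim J^{-m-1/2+\eta}[f][g]_2[h]_2+\mu\frac KJ[f]_4[g]_4[h]_4 .
\end{equation}
\end{prop}

\begin{proof}
Call a quantity \emph{acceptable} if it is bounded by the right side of \eqref{trieq}. Put $\Pi=[f][g]_2[h]_2$, $\gamma=\eta/(2\sigma)$ and $J_0=J^{1-\gamma}$. We prove by induction on $\nu\ge0$ that, for all $A$ and all adapted multipliers,
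\begin{equation}\label{ind}
\Lambda(A)=\text{acceptable}+O(J^{1/2-\nu\gamma}\Pi).
\end{equation}
Taking $\nu\gamma\ge m+1$ then gives \eqref{trieq}. For $\nu=0$ use H\"older's and Bernstein's inequalities; these also settle the case of bounded $J$. Now assume \eqref{ind} for some $\nu$, and let $J$ be large.

\smallskip
\textbf{Step 1: Coefficients of high frequency.}
Let $b$ be bounded in $\CC$, so that $\|P_Ib\|_I\lesssim I^{-\sigma}$. Let $B$ be bounded in $L^\infty$. Apply Proposition \ref{bil} to $P_Ib\cdot M_2g$ and to $M_1f\cdot M_3h$, and sum over $I\gtrsim J_0$. We get
\begin{equation}\label{high}
|\Lambda(BP_{>J_0}b)|+J^{-1}|\Lambda(B\,\p P_{>J_0}b)|\lesssim J_0^{-\sigma}J^{4\delta}\Pi=J^{-\sigma+\eta}\Pi,
\end{equation}
which is acceptable.

If $B,b,b'$ are all bounded in $\CC$, then $\|BP_{\le J_0}(b+\p b')\|_\CC\lesssim J_0$. Together with \eqref{ind} and \eqref{high}, this yields
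\begin{equation}\label{gain}
J^{-1}\Lambda\big(B(b+\p b')\big)=\text{acceptable}+O(J^{1/2-(\nu+1)\gamma}\Pi).
\end{equation}

\smallskip
\textbf{Step 2: The normal form.}
By \eqref{high} we may replace $A$ by $P_{\le J_0}A$. Let $\theta\in C_c^\infty(\R\setminus\{0\})$ equal $1$ near the reflected support of the profile of $M_3$. Since $J_0\ll K$, we may then replace $M_1f\,M_2g$ by $\Phi=\theta(D/K)(M_1f\,M_2g)$.

We use the following standard fact, proved by Fourier series. Let $\beta$ have fixed compact support in $(\R\setminus\{0\})^2$ and be bounded in every $C^N$. Then $\beta(\xi_1/J,\xi_2/K)=\sum_\alpha M_1^\alpha(\xi_1)M_2^\alpha(\xi_2)$, with adapted multipliers whose norms decay rapidly in $\alpha$.

This applies to the symbol of $\Phi$. Put $B=P_{\le J_0}(A/a)$ and $h_3=M_3h$. Since $A-Ba=aP_{>J_0}(A/a)$, estimate \eqref{high} reduces us to bounding $\int_0^t\int Ba\,\Phi h_3$.

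The resonance function factors as
\[
\Omega=\xi_1^n+\xi_2^n-(\xi_1+\xi_2)^n=-\xi_1\xi_2(\xi_1+\xi_2)Q(\xi_1,\xi_2),
\]
where $Q$ is a homogeneous polynomial of degree $n-3$. It is symmetric in $\xi_1,\xi_2,-\xi_1-\xi_2$, and it is positive when $\xi_1,\xi_2\ge0$ are not both zero. Hence $Q>0$ away from the origin. So the fact above also applies to the symbol of $\Phi$ multiplied by $JK^{2m}/\Omega$. Let $f^\alpha=M_1^\alpha f$ and $g^\alpha=M_2^\alpha g$ be the terms of this expansion. Then
\begin{equation}\label{homol}
\sum_\alpha\big[D^nf^\alpha\,g^\alpha+f^\alpha D^ng^\alpha-D^n(f^\alpha g^\alpha)\big]=JK^{2m}\Phi .
\end{equation}
We differentiate
\[
\mathcal N(t)=\frac1{JK^{2m}}\sum_\alpha\int_\T Bf^\alpha g^\alpha h_3\,dx
\]
using \eqref{W2}, and integrate over $[0,t]$. There are four kinds of terms.

(a) \emph{The leading terms, with coefficient $a$.} We use \eqref{homol} and the identity
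\[
D^n\Psi\cdot h_3+\Psi D^nh_3=D\sum_{l=0}^{2m}(-1)^lD^{2m-l}\Psi\cdot D^lh_3,\qquad\Psi=f^\alpha g^\alpha .
\]
After one integration by parts in $x$, these terms equal $i\int_0^t\int Ba\,\Phi h_3$ plus terms $J^{-1}\Lambda(\p(Ba))$ with new adapted multipliers. The latter are covered by \eqref{gain}.

(b) \emph{The terms containing $b_\iota+\p b'_\iota$.} These are also covered by \eqref{gain}.

(c) \emph{The differences between $a$ and the three leading coefficients.} By H\"older's inequality in $L^4$, they contribute at most $C(JK^{2m})^{-1}K^n\mu[f]_4[g]_4[h]_4$. This is acceptable.

(d) \emph{The remainders $\RR$, the term with $\p_tB$, and the boundary values of $\mathcal N$.} We have $\|\p_tB\|_{L^4}\lesssim J^{m+1/2}$ and $\|M_1^\alpha f\|_{L^\infty}\lesssim J^{1/2}[f]$. So all these terms are bounded by
\[
\frac{K^{m+1/2}}{JK^{2m}}[f][g][h]\le J^{-m-1/2}\Big(\frac JK\Big)^{2\delta}[f][g][h]\le J^{-m-1/2+2\delta}\Pi .
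\]

The sums over $\alpha$ converge because of the rapid decay. This proves \eqref{ind} for $\nu+1$.
\end{proof}

\subsection{Estimates for Smooth Solutions}
Put $p=\p^mu$. A \emph{monomial} is a functional
\[
\mathfrak M=\int_\T G(U)\prod_{i=1}^\ell\p^{\alpha_i}p\,dx,\qquad \ell\ge0,\quad\alpha_i\ge1,
\]
with $G$ smooth. Its \emph{order} is $\max\alpha_i$ and its \emph{weight} is $\sum\alpha_i$. For $N>\sigma$, we call it \emph{$N$-subordinate} if it has order at most $N$, weight at most $2N$, and $\alpha\ne(N,N)$.

\begin{lem}\label{GN}
If $\mathfrak M$ is $N$-subordinate and $\|u\|_{H^{s_0}}\le R$, then $|\mathfrak M|\lesssim(1+\|p\|_{H^N})^{2-\theta}$ for some $\theta>0$.
\end{lem}

\begin{proof}
Use H\"older's inequality with exponents $2N/\alpha_i$, then Sobolev's inequality and interpolation between $H^\sigma$ and $H^N$. The $i$-th factor contributes $\|p\|_{H^N}$ to the power
\[
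\Big(\frac{\alpha_i}N-\Big(1-\frac{\alpha_i}N\Big)\frac{\sigma-1/2}{N-\sigma}\Big)_+ .
\]
These powers add up to less than $2$.
\end{proof}

Let $D_t$ denote differentiation along the vector field $\p\nabla H$.

\begin{lem}\label{energy}
Let $k\ge1$ and $N=kn$. There is a functional
\[
E_k(u)=\int_\T F_{mm}(U)^{2k+1}(\p^Np)^2\,dx+\text{$N$-subordinate monomials}
\]
such that $D_tE_k$ is a finite sum of monomials of order at most $N$ and weight at most $2N+n$. For $\|u\|_{H^{s_0}}\le R$ we have
\begin{equation}\label{equiv}
C^{-1}\|u\|_{H^{s_k}}^2-C\le E_k(u)\le C\|u\|_{H^{s_k}}^2+C .
\end{equation}
\end{lem}

\begin{proof}
Put $u_j=D_t^ju$, and write $D_t^k\nabla H(u)=Lu_k+G_k$. Here $G_k$ is a sum of higher differentials of $\nabla H$, evaluated at $u_{j_1},\dots,u_{j_r}$ with $1\le j_i<k$ and $\sum j_i=k$. Define
\[
E_k=(Lu_k,u_k)+2(G_k,u_k).
\]
Since $D_tu_k=\p(Lu_k+G_k)$, we have $(Lu_k+G_k,D_tu_k)=0$. Therefore
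\[
D_tE_k=((D_tL)u_k,u_k)+2(D_tG_k,u_k).
\]
This is a sum of differentials of $H$ evaluated at $u_{j_1},\dots,u_{j_r}$, with $1\le j_i\le k$ and $\sum j_i=2k+1$. Each $u_{j_i}$ is differentiated at most $m$ times in $x$.

The operator $D_t$ raises the weight by at most $n$. So for $l\le m$, the function $\p^lu_j$ is a sum of products $G(U)\prod\p^{\alpha_i}p$ of weight at most $jn$. The factor $\p^{jn}p$ occurs only for $l=m$, and its coefficient is $((-1)^mF_{mm})^j$. This gives the stated forms of $E_k$ and $D_tE_k$. Lemma \ref{GN} gives \eqref{equiv}.
\end{proof}

\begin{prop}[A priori estimate]\label{apriori}
Let $k\ge1$. Let $u$ be a smooth solution with $\|u\|_{L^\infty_TH^{s_0}}\le R$. If $m=1$ and $k\ge2$, assume also that $\|u\|_{L^\infty_TH^{7/2+\e}}\le R$. There is $T_0(R,k)>0$ such that, if $T\le T_0$,
\[
\|u\|_{L^\infty_TH^{s_k}}\lesssim1+\|u_0\|_{H^{s_k}} .
\]
\end{prop}

\begin{proof}
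Put $N=kn$ and $Y=1+\|u\|_{L^\infty_TH^{s_k}}$. By Proposition \ref{stri}, $\|p\|_{X^\sigma}\lesssim1$ and $\|p\|_{X^N}\lesssim Y$. Let $\eta=\e/2$ and $\delta=\eta/8$. We show that each monomial of $D_tE_k$ satisfies, for all large $K_*$,
\begin{equation}\label{mon}
\Big|\int_0^t\mathfrak M\,dt'\Big|\lesssim(T+K_*^{-2\delta})Y^2+TK_*^C .
\end{equation}
The proposition then follows from \eqref{equiv}, by choosing $K_*$ large and then $T$ small.

If $\ell\le2$, the Cauchy--Schwarz inequality gives the bound $TY^2$. Let $\ell\ge3$. Decompose the $i$-th factor into pieces of frequency $K_i$. After relabeling, $K_1\ge K_2\ge K_3\ge\cdots$, and we put $J=K_3$. The terms with $K_1\le K_*$ contribute at most $CTK_*^C$, so assume that $K_1>K_*$.

For $i\ge4$, the functions $K_i^{-\alpha_i}\p^{\alpha_i}P_{K_i}p$ are bounded in $\CC$, and $\sum_{K_i\le J}K_i^{\alpha_i}\lesssim J^{\alpha_i}$. By the bounds on the order and the weight, all the derivatives together cost at most
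\[
K_1^{\alpha_1}K_2^{\alpha_2}J^{\alpha_3+\dots+\alpha_\ell}\le K_1^NK_2^NJ^n .
\]

\textbf{Case 1: $K_1>8\ell K_2$.}
Only the frequencies $\gtrsim K_1$ of $G(U)$ contribute. We put this factor and the first three in $L^4$. This gives the bound
\[
K_1^{-\sigma}Y^2J^{n-\sigma}\le K_1^{-2\e}Y^2 .
\]
The sum over $K_1>K_*$, $K_2$ and $J$ is $O(K_*^{-\e}Y^2)$.

\textbf{Case 2: $K_1\le8\ell K_2$.}
Put $K=K_2$. We apply Proposition \ref{tri} with $f=g=h=p$ and $\mu=0$. The coefficient $A$ is the product of $G(U)$ and the normalized factors with $i\ge4$. By Lemma \ref{arewaves} we may take
\[
[f]=J^{-\sigma},\qquad[g]=[h]=K^{-N}Y,\qquad[g]_2=[h]_2=K^{-N}(c_K+K^{-\delta}Y),
\]
where $c_K=\sum_I\min(I/K,K/I)\,I^N\|P_Ip\|_{L^2}$. Note that $\sum_Kc_K^2\lesssim TY^2$. Since $n-m-\frac12-\sigma=-\e$, we obtain the bound
\[
J^{\eta-\e}(c_K+K^{-\delta}Y)^2 .
\]
The sum over $J$ and $K\gtrsim K_*$ is $O((T+K_*^{-2\delta})Y^2)$. This proves \eqref{mon}.
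\end{proof}

\section{Estimate for the Difference}

In this section the solutions need not be smooth.

\begin{prop}\label{diff}
Let $u,v$ be solutions with $L^\infty_TH^{s_0}$ norms at most $R$. There is $T_0(R)>0$ such that, if $T\le T_0$,
\[
\|u-v\|_{L^\infty_TH^{-1/2}}\lesssim\|u(0)-v(0)\|_{H^{-1/2}} .
\]
\end{prop}

\begin{proof}
Let $w=u-v$ and $d=\|w\|_{X^{-1/2}}$. By \eqref{stri1}, $d\sim\|w\|_{L^\infty_TH^{-1/2}}$ and $\|w\|_{X^{s_0}}\lesssim1$. Taking the geometric mean of these two bounds gives
\begin{equation}\label{mean}
\|P_Kw\|_{L^4}\lesssim d^{1/2}K^{-m-\e/2},\qquad\text{and hence}\qquad\sum_{l\le m}\|\p^lw\|_{L^4}\lesssim d^{1/2}.
\end{equation}

Write $w=\av w+w_++w_-$, where $w_\pm$ carry the positive and negative frequencies. The mean $\av w$ is conserved. Let $\mathcal B(f,g)=(\bar Lf,g)$, which is a symmetric bilinear form. Since $w\in L^\infty_TH^{s_0}$ and $\p_tw\in L^\infty_TH^{-1/2}$, we may compute
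\begin{align*}
\frac d{dt}(|D|^{-1}w,w)&=-2i\,\mathcal B(w_+-w_-,w)\\
&=4\operatorname{Im}\mathcal B(w_+,w_+)-2i\av w\,\mathcal B(w_+-w_-,1),
\end{align*}
where $|D|^{-1}$ vanishes on constants. The terms $\mathcal B(w_+,w_-)$ have cancelled by symmetry. The last term is $O(d^2)$, because $\bar F_{j0}$ is bounded in $H^\sigma$.

It remains to estimate, for $J\le K$ and $j,l\le m$,
\[
\mathcal I_{J,K}=\int_0^t\!\!\int_\T\bar F_{jl}\;\p^jP_Jw_+\;\p^lP_Kw_+\,dx\,dt' .
\]
The terms with $K\le K_*$ contribute at most $CTK_*^Cd^2$. Let $K>K_*$.

The product of the last two factors has spectrum in $[K/2,4K]$. So only the frequencies $\sim K$ of $\bar F_{jl}$ are involved. By \eqref{para1} with $r=\sigma$, we may replace $\bar F_{jl}$ by a sum of terms
\[
A\,\p^i\widetilde P_Kz,\qquad z\in\{u,v\},\quad i\le m,\quad\|A\|_\CC\lesssim1 .
\]
The error in $\mathcal I_{J,K}$ is $O(K^{-2\sigma}(JK)^{m+1/2}d^2)=O(K^{-2\e}d^2)$.

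We apply Proposition \ref{tri} with $f=g=w$, $h=z$, $a=\bar F_{mm}$ and $\eta=\e/2$. The leading coefficient of $z$ differs from $\bar F_{mm}$ by $O(\sum_{l\le m}|\p^lw|)$. So $\mu\lesssim d^{1/2}$ by \eqref{mean}. By Lemma \ref{arewaves} and \eqref{mean} we may take
\begin{gather*}
[f]=[f]_4=J^{1/2}d,\qquad[h]=[h]_2=[h]_4=K^{-s_0},\\
[g]=[g]_2=K^{1/2}d,\qquad[g]_4=K^{-m}d^{1/2}.
\end{gather*}
The derivatives cost at most $J^mK^{2m}$. We find
\[
|\mathcal I_{J,K}|\lesssim\Big(J^\eta K^{-\e}+\Big(\frac JK\Big)^{m-1/2}K^{-\e}\Big)d^2\lesssim K^{-\e/2}d^2 .
\]
Summing over $J\le K$ and $K>K_*$, we arrive at
\[
d^2\lesssim\|w(0)\|_{H^{-1/2}}^2+(K_*^{-\e/4}+TK_*^C)d^2 .
\]
Choose $K_*$ large and then $T$ small.
\end{proof}

\section{Well-Posedness and Optimality}

\subsection{Proof of Theorem \ref{main}}
Choose $\e$ so that $s_0<s$. Uniqueness follows by applying Proposition \ref{diff} on consecutive short intervals. The same proposition gives \eqref{lip} once the solutions are constructed.

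For existence and continuity we use frequency envelopes \cite{Tao}, in the manner of \cite{ABITZ}. If $m=1$ and $s\ge4$, put $s_*=\frac72+\e$; otherwise put $s_*=s_0$. Then $s_0\le s_*<s$. Fix $k$ with $s_k>s$, taking $k=1$ if $m=1$ and $s<4$. With these choices, Propositions \ref{apriori} and \ref{diff} apply under a bound in $H^{s_*}$ alone.

Let $\|u_0\|_{H^s}\le R$, and let $u^j$ be the maximal smooth solution with data $P_{\le2^j}u_0$. It exists by Lemma \ref{smooth} below. It continues as long as its $H^{s_*}$ norm stays bounded: Proposition \ref{apriori}, used with $k=1$ and then with $k=2$, bounds its $H^{s_2}$ norm.

Put $\beta=s_k-s$ and
\[
c_j=2^{-\beta j}+\sum_{i\ge0}2^{-\beta|i-j|}2^{is}\|P_{2^i}u_0\|_{L^2_x}.
\]
The sequence $(c_j)$ lies in $\ell^2$ and depends continuously on $u_0\in H^s$. Suppose that $u^0,\dots,u^{j_1}$ have $H^{s_*}$ norm at most $R+1$ on $[0,T']$, with $T'\le T_0$. On this interval, for the indices in this range,
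\[
\|u^j\|_{H^{s_k}}\lesssim2^{j\beta}c_j,\qquad\|u^{j+1}-u^j\|_{H^{-1/2}}\lesssim2^{-j(s+1/2)}c_j .
\]
Hence
\[
\|P_K(u^{j+1}-u^j)\|_{H^s}\lesssim c_j\min\big((K/2^j)^{s+1/2},(2^j/K)^\beta\big),
\]
and Young's inequality gives
\begin{equation}\label{tail}
\|u^{j'}-u^j\|_{L^\infty_{T'}H^s}^2\lesssim\sum_{i\ge j}c_i^2,\qquad j\le j'\le j_1 .
\end{equation}

Thus the $u^j$ are bounded in $H^s$ by a constant $C(R)$, and so are the $\p_tu^j$ in $H^{s-n}$. By interpolation, $\|u^j(t)-u^j(0)\|_{H^{s_*}}\le C(R)t^\theta$ for some $\theta>0$. For $T'\le T(R)$ this improves the assumed bound $R+1$ to $R+\frac12$. By continuity, all the $u^j$ exist on $[0,T(R)]$ and satisfy \eqref{tail} there. They converge in $C([0,T];H^s)$ to a solution $u$ with data $u_0$.

By \eqref{tail}, the convergence is uniform for $u_0$ in compact subsets of the ball. For fixed $j$, the map $u_0\mapsto u^j$ is continuous into $C([0,T];H^s)$, by interpolation between $H^{-1/2}$ and $H^{s_k}$. Hence $u_0\mapsto u$ is continuous. \qed

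\subsection{Proof of Theorem \ref{sharp}}
We may assume that $m<s<2m+\frac12$. Consider
\begin{equation}\label{tw}
P+P^3-\av{P^3}=cD^{-2m}P
\end{equation}
for even functions $P$ of mean zero in $H^q$, with $q$ large. At $(P,c)=(0,1)$ the linearized operator has a simple kernel, spanned by $\cos x$, and the transversality condition holds. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth branch of solutions $(P_A,c(A))$, where $A$ is the coefficient of $\cos x$. Projecting \eqref{tw} onto $\cos x$ and onto its complement, we find
\[
P_A=A\cos x+O(A^3),\qquad c(A)=1+\tfrac34A^2+O(A^4).
\]
Each $P_A$ is smooth, by bootstrapping in \eqref{tw}. For every integer $N\ge1$,
\[
u^A(t,x)=N^{-m}(\p^{-m}P_A)\big(Nx+c(A)N^nt\big)
\]
solves \eqref{eq}, and $\|u^A(t)\|_{H^s}\sim AN^{s-m}$. Take $A=c_0N^{m-s}$ with $c_0$ small, so that this norm is at most $\frac12$. Then
\[
\|\p_Au^A(0)\|_{H^r}\sim N^{r-m},\qquad\|\p_Au^A(T)\|_{H^r}\gtrsim N^{r-m}(A^2N^nT-C).
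\]
Since $A^2N^n=c_0^2N^{4m+1-2s}\to\infty$, it suffices to take $u=u^A$ and $v=u^{A'}$ with $A'$ close to $A$. \qed

\section*{Appendix}
\renewcommand{\thethm}{A.\arabic{thm}}
\setcounter{thm}{0}

\begin{lem}\label{smooth}
Every $u_0\in C^\infty(\T)$ has a smooth solution on an interval $[0,T]$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^{s_2}}$.
\end{lem}

\begin{proof}
For $0<\nu\le1$ consider
\[
\p_tu=\p\nabla H(u)-\nu D^{2m+2}u .
\]
This is a semilinear parabolic equation. It has a smooth solution, which continues as long as its $H^{s_2}$ norm stays bounded. Fix $k\ge2$ and put $N=kn$ and $N'=N+m+1$. We differentiate $E_k$ along this flow.

The viscous part is $\nu$ times a sum of monomials of weight at most $2N'$. After integration by parts they have order at most $N'$. The leading term of $E_k$ produces $-2\int F_{mm}^{2k+1}(\p^{N'}p)^2$. Every other term has at least three factors or weight less than $2N'$, and integration by parts preserves this property. So these terms are $N'$-subordinate. By Lemma \ref{GN}, the viscous part is bounded above by $C(\|u\|_{H^{s_0}})$.

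The remaining part is $D_tE_k$. In each of its monomials, put the factors with $\alpha_i\le n$ in $L^\infty$. The other factors satisfy $\sum(\alpha_i-n)\le2(N-n)$. This follows from the bound on the order if there are at most two of them, and from the bound on the weight otherwise. The Gagliardo--Nirenberg inequality for $\p^np$ then gives
\[
\frac d{dt}E_k\le C(\|u\|_{H^{s_2}})\big(1+\|u\|_{H^{s_k}}^2\big),
\]
because $H^{s_2}\subset C^{m+n}$.

Take first $k=2$. As long as $\|u\|_{H^{s_0}}\le\|u_0\|_{H^{s_0}}+1$, the equivalence \eqref{equiv} holds with fixed constants. We then get a bound in $H^{s_2}$, for a time independent of $\nu$. This bound controls $\p_tu$ in $L^2_x$. By interpolation, the restriction on the $H^{s_0}$ norm persists for a time that depends only on the bound for $\|u_0\|_{H^{s_2}}$.

On that interval, Gronwall's lemma bounds every $E_k$ uniformly in $\nu$. We let $\nu\to0$ along a subsequence, using the Arzel\`a--Ascoli theorem.
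\end{proof}

\end{document}
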